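\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{headline}{Corollary \ref{cor:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\leT}{\leq_T}
\newcommand{\eqT}{\equiv_T}
\newcommand{\Da}{\mathcal{D}_a}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\emp}{\langle\rangle}

\title{The Arithmetic Degrees Below a $\Pi^0_2$ Singleton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D30; Secondary 03D28, 03D55}

\begin{document}

\begin{abstract}
Gerdes showed that a $\Pi^0_2$ singleton can have minimal arithmetic degree. We determine all possibilities for the arithmetic degrees below a $\Pi^0_2$ singleton: a countable upper semilattice with least and greatest elements occurs if and only if it has a hyperarithmetic presentation. The construction also controls the $\omega$-jump. It yields a perfect $\Pi^0_1$ class of arithmetically escaping functions of minimal degree, and two minimal singletons whose join is $0^{(\omega)}$, both of which Gerdes asked for. Whether an $\omega$-REA set can be minimal remains open. We show that a non-arithmetic $\omega$-REA set $A$ computes an $n$-generic for every $n$, and that it is not minimal if some function arithmetic in $A$ bounds the first column of $A$ not computable from $0^{(j)}$.
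\end{abstract}

\maketitle

\section{Introduction}

Up to arithmetic equivalence, the sets implicitly definable in first-order arithmetic are the $\Pi^0_2$ singletons. They include the $\omega$-REA sets, which stand to the arithmetic degrees much as the r.e.\ sets stand to the Turing degrees. Harrington showed that two singletons can be arithmetically incomparable (see \cite{SSimpson,HG}). Gerdes \cite{Gerdes} showed that a singleton can be arithmetically minimal, that is, the ideal below it can be a two element chain. Without the definability constraint much more is known. Sacks \cite{SacksForcing} built a minimal arithmetic degree, and M.~Simpson \cite{MSimpson} carried the initial segment constructions of the Turing degrees over to the arithmetic degrees.

We show that the only restriction on the ideal below a singleton is the one that comes from singletons being hyperarithmetic. Throughout, \emph{semilattice} means a countable upper semilattice with least element $0$ and greatest element $1\neq 0$.

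\begin{headline}
A semilattice $L$ is isomorphic to the arithmetic degrees below some $\Pi^0_2$ singleton if and only if $L$ has a hyperarithmetic presentation. Moreover, if $S$ is a $\Pi^0_2$ singleton that computes a presentation of $L$, then there is a $\Pi^0_2$ singleton $A$ with $\Da(\leq A)\cong L$ and $A^{(\omega)}\eqT S\oplus 0^{(\omega)}$.
\end{headline}

The case $L=\{0,1\}$ is Gerdes's result. (He also proves a version for transfinite jumps, which we do not pursue.) Taking $S=\emptyset$ realizes every finite lattice below an arithmetically low singleton. The method also answers Question 4.8 of \cite{Gerdes} and the part of Question 4.9 concerning joins of singletons.

The obstacle is that a singleton comes with a function, any bound on which computes the singleton. This function must be hidden from every smaller degree, even when the singleton is the join of two smaller degrees. We record it in the positions of a special letter $\pi$ of a lattice table. Modulo each $y<1$ this letter cannot be told apart from an ordinary one.

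The tower of maps tied together by the recursion theorem is Harrington's. We use it in the priority-free style of S.~Simpson \cite{SSimpson}, and follow Gerdes in spending two jumps at each level. Tables and interpolants come from the theory of initial segments \cite{LL,Lerman}. What is added here is the special letter and the way it is placed.

We do not settle the question motivating \cite{Gerdes}, whether an $\omega$-REA set can have minimal arithmetic degree. Gerdes conjectured that one can. In Section \ref{sec:rea} we prove a partial negative result: no construction that makes the set non-arithmetic by defeating each $0^{(j)}$ in a column fixed in advance can succeed.

\section{Background}

\subsection{Computations, Strings and Degrees}

Notation is standard \cite{Odifreddi}. We write $Y\leq_a Z$ if $Y\leT Z^{(n)}$ for some $n$, and $\Da(\leq A)$ for the upper semilattice of arithmetic degrees of sets $Y\leq_a A$. The empty string is $\emp$, the string $w$ without its last entry is $w^-$, and $\sigma\mid\tau$ means that $\sigma$ and $\tau$ are incompatible. For a set $V$ of strings, $[V]$ is the set of infinite sequences with infinitely many initial segments in $V$. If $V$ is computable then $[V]$ is a $\Pi^0_2$ class.

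A function \emph{escapes} $Z$ if no $Z$-computable function dominates it. It is \emph{arithmetically escaping} if it escapes every $0^{(n)}$. An arithmetic degree is \emph{arithmetically hyperimmune-free} if no function of that or lower degree is arithmetically escaping. A set is \emph{weakly $C$-generic} if it meets every dense $C$-computable set of binary strings. A weakly $0^{(n)}$-generic set is $n$-generic.

\subsection{Singletons and $\omega$-REA Sets}

A $\Pi^0_2$ (arithmetic) singleton is the unique solution of a $\Pi^0_2$ (arithmetic) formula. We identify a function with its graph. A set $A$ is \emph{$\omega$-REA} if its columns satisfy $A^{[m]}=W_{q(m)}^{A^{[<m]}}$ for a computable $q$. Such a set is a $\Pi^0_2$ singleton \cite{JS}, and $A^{[\leq m]}\leT 0^{(m+1)}$.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item Every $\Pi^0_2$ singleton $S$ is Turing equivalent to the unique path $S^*$ of a computable subtree of $\omega^{<\omega}$, and every function majorizing $S^*$ computes $S^*$ \cite[Lemmas 2.1 and 2.2]{Gerdes}.
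\item Every $\Pi^0_2$ singleton is hyperarithmetic, and every hyperarithmetic set is computable from one \cite{SacksHRT}.
\item A set is an arithmetic singleton if and only if it is arithmetically equivalent to a $\Pi^0_2$ singleton \cite{Tanaka,SSimpson}.
\end{enumerate}
\end{fact}

\subsection{Tables}

Subsemilattices are required to contain $0$ and $1$. Let $L$ be a finite semilattice, and so a lattice. An \emph{$L$-table} is a set with equivalence relations $\equiv_x$ for $x\in L$, such that $\equiv_0$ has one class, $\equiv_1$ is equality, and $\equiv_{x\vee y}$ is the intersection of $\equiv_x$ and $\equiv_y$. We write $[p,q]$ for the largest $x$ with $p\equiv_x q$. Equivalently, a table is given by a symmetric $L$-valued function such that $[p,q]=1$ just if $p=q$, and
\[ [p,r]\geq [p,q]\wedge[q,r]. \]
A \emph{homomorphism} preserves every $\equiv_x$, and an \emph{embedding} also reflects it. Products of tables are tables, coordinatewise. If $L$ is a subsemilattice of $L'$, every $L'$-table is an $L$-table.

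The following lemma is proved in Appendix \ref{app:tables}.

\begin{lemma}\label{lem:tables}
From $L$ we can compute finite $L$-tables $\Theta_0\subseteq\Theta_1\subseteq\cdots$ and an element $\pi\in\Theta_0$ with these properties.
\begin{enumerate}
\item For each $y<1$ there are $\pi_y,\pi'_y\in\Theta_0$ with $[\pi,\pi_y]=[\pi,\pi'_y]=[\pi_y,\pi'_y]=y$.
\item Suppose $F$ is an $L$-table with $|F|\leq i$, that $a\neq b$ are in $F$, and that $u,v\in\Theta_i$ satisfy $[u,v]\geq[a,b]$. Then there are embeddings $h_1,\dots,h_4\colon F\to\Theta_{i+1}$ with
\[ h_1(a)=u,\quad h_1(b)=h_2(b),\quad h_2(a)=h_3(a),\quad h_3(b)=h_4(b),\quad h_4(a)=v, \]
and $h_j(p)\neq\pi$ whenever $p\neq a$.
\end{enumerate}
\end{lemma}

Elements of these tables are \emph{letters}. We code them by numbers so that each $\Theta_i$ is an initial segment of $\omega$. We write $o$ for $\pi_0$, and put $\Theta_i=\Theta_0$ for $i<0$. The same symbols are used for every $L$.

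Let $\XX_L=\prod_{i\in\omega}\Theta_i$. An \emph{$L$-string} is a finite initial segment of an element of $\XX_L$. For $f\in\XX_L$, or for an $L$-string $f$, let $f/x$ be the result of replacing each letter by the least letter in its $\equiv_x$-class. Then $f/0$ is computable, $f/1=f$, and $f/(x\vee y)\eqT f/x\oplus f/y$.

\section{Fast Growing Functions and $\omega$-REA Sets}\label{sec:rea}

No amount of escaping power in a single function guarantees that it computes a weakly $3$-generic set \cite{AGM}; see \cite{BGPT,Cintioli} for recent work on what one escaping function can do. An $\omega$-REA set supplies a sequence of functions, each escaping those before it. We show that this is much stronger. The rest of the paper does not depend on this section.

\begin{lemma}\label{lem:onelimit}
Let $G=\lim_s G_s$ be weakly $C$-generic. Suppose that $Z$ computes $C$, $G$ and a function $q$ with $G_s\res\ell=G\res\ell$ for all $s\geq q(\ell)$. If $u$ is nondecreasing and escapes $Z$, then $G^*(x)=G_{u(x)}(x)$ is weakly $C$-generic.
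\end{lemma}

\begin{proof}
Let $W$ be dense and $C$-computable. Every finite variant of $G$ meets $W$. So $Z$ computes a function $p$ such that any set agreeing with $G$ on $[\ell,p(\ell))$ meets $W$. Choose $\ell$ with $u(\ell)\geq q(p(\ell))$. Since $u$ is nondecreasing, $G^*$ agrees with $G$ on $[\ell,p(\ell))$.
\end{proof}

\begin{lemma}\label{lem:manylimits}
Uniformly in $n$ there is a computable function $g$ with the following property. If $u_0,\dots,u_n$ are nondecreasing and each $u_i$ escapes $0^{(n+1)}\oplus u_0\oplus\cdots\oplus u_{i-1}$, then $x\mapsto g(x,u_0(x),\dots,u_n(x))$ is weakly $0^{(n)}$-generic.
\end{lemma}

\begin{proof}
Let $g_0\leT 0^{(n+1)}$ be weakly $0^{(n)}$-generic. By the limit lemma there are $\{0,1\}$-valued functions $g_i\leT 0^{(n+1-i)}$, for $i\leq n+1$, with
\[ g_i(x,s_0,\dots,s_{i-1})=\lim_s g_{i+1}(x,s_0,\dots,s_{i-1},s). \]
The moduli of these limits are computable from $0^{(n+1)}$. By induction on $i$ and Lemma \ref{lem:onelimit}, each $x\mapsto g_i(x,u_0(x),\dots,u_{i-1}(x))$ is weakly $0^{(n)}$-generic. Take $g=g_{n+1}$.
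\end{proof}

\begin{theorem}\label{thm:rea}
Let $A$ be a non-arithmetic $\omega$-REA set.
\begin{enumerate}
\item For every $n$, the set $A$ computes an $n$-generic set.
\item Suppose that some function $h\leq_a A$ satisfies $A^{[\leq h(j)]}\not\leT 0^{(j)}$ for all $j$. Then some $Y\leq_a A$ is not an arithmetic singleton. In particular, $A$ is not of minimal arithmetic degree.
\end{enumerate}
\end{theorem}

\begin{proof}
If every column of $A$ were computable from $0^{(j)}$, then $0^{(j+2)}$ could find indices for the columns one after another, and $A$ would be arithmetic. So there is always some function $h$ with $A^{[\leq h(j)]}\not\leT 0^{(j)}$ for all $j$. Fix one, taking the given one in part (2).

Let $\nu_j(x)$ be the least $s$ such that, for each $m\leq h(j)$, all elements of $A^{[m]}$ below $x$ are enumerated from the oracle $A^{[<m]}$ within $s$ steps. Then $\nu_j$ is nondecreasing and computable from $A^{[\leq h(j)]}\leT 0^{(h(j)+1)}$. It escapes $0^{(j)}$, since a bound on $\nu_j$ computes the columns up to $h(j)$ one after another.

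Given $n$, put $j_0=n+1$ and $j_{i+1}=\max(j_i,h(j_i)+1)$, and let $k(n)=j_{n+1}$. Apply Lemma \ref{lem:manylimits} with $u_i=\nu_{j_i}$. We obtain a weakly $0^{(n)}$-generic set $G_n$ computable from $A$ and from $0^{(k(n))}$. This proves (1). Note that the sequence $(G_n)$ is computable from $A\oplus h$.

For (2), put $n_0=0$ and $n_i=k(n_{i-1})+i$. Define $P_i\in\{0,1,*\}^\omega$ by $P_i(0)=0$ and
\[ P_i(x+1)=\begin{cases} * &\text{if } G_{n_i}(2x)=1,\\ G_{n_i}(2x+1)&\text{otherwise.}\end{cases} \]
There are infinitely many stars. Let $P_i[Z]$ be the result of filling them, in order, with the bits of $Z$. A finite pattern has finitely many fillings, and can be extended without further stars so that all of them meet a given dense set. Hence $P_i[Z]$ is weakly $0^{(n_i)}$-generic for \emph{every} $Z$.

Since $P_i[Z](x)$ depends only on $Z\res x$, there are unique sets $Y_i$ with $Y_i=P_i[Y_{i+1}]$ for all $i$, and $Y=Y_0$ is computable from $A\oplus h$. Suppose $Y$ is the only solution of a $\Sigma^0_r$ formula, with $r\geq 1$. The map $Z\mapsto P_0[\cdots P_{r-1}[Z]\cdots]$ is injective, is computable from $0^{(m)}$ for $m=k(n_{r-1})$, and sends $Y_r$ to $Y$. So $Y_r$ is the only solution of a $\Sigma^0_{m+r}$ formula. But $Y_r$ is $(m+r)$-generic. Thus the formula is forced by an initial segment of $Y_r$ and has other solutions, a contradiction.

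By Fact \ref{fact}(3), $Y$ is neither arithmetic nor arithmetically equivalent to $A$.
\end{proof}

\section{Singletons with Prescribed Ideals}

We obtain the main theorem by iterating one step, which pulls a class described by $X''$ down to a class described by $X$. To state it we need a way for the positions of $\pi$ to certify $X''$.

\begin{definition}\label{def:spaced}
Fix a set $X$ and a finite semilattice $L$. Let $\beta(\ell)$ be the least number greater than $\ell$ and greater than every convergent value $\{e\}^X(\sigma,\sigma')$, where $e\leq\ell$ and $\sigma,\sigma'$ are $L$-strings of length at most $\ell$. Let $\mu(i)$ be the least $s$ with $X''_s\res i=X''\res i$, where $X''_s$ is the usual enumeration of $X''$ from the oracle $X'$.

The \emph{marks} of an $L$-string or element of $\XX_L$ are defined as follows, for as long as they exist. The mark $m_0$ is the position of the first $\pi$, and $m_{i+1}$ is the position of the first $\pi$ at or after $\beta(m_i)$. The sequence is \emph{spaced} if $m_i\geq\mu(i)$ for each of its marks.
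\end{definition}

Both $\beta$ and $\mu$ are nondecreasing, with $\beta\leT X'$ and $\mu\leT X''$. A spaced sequence may contain tight clusters of $\pi$'s, but $X'$ can bound the length of each cluster.

\begin{proposition}\label{prop:step}
Suppose we are given a set $X$, a finite semilattice $L'$ with a subsemilattice $L$, a number $t$, a total $X$-computable functional $\Phi\colon\XX_L\to 2^\omega$, and an $X''$-computable set $V$ of nonempty $L'$-strings. Then there are an $X''$-computable monotone map $H$ from $L'$-strings to $L$-strings and a total $X''$-computable functional $J\colon\XX_{L'}\to 2^\omega$ such that the following hold for all $z\in\XX_{L'}$ and $f=H(z)$.
\begin{enumerate}
\item\label{p:embed} $H(\emp)=o^t\pi$, and $|H(w)|$ depends only on $|w|$ and increases strictly with it. For $y\in L$ we have $w\equiv_y w'$ if and only if $H(w)\equiv_y H(w')$. Hence $f/y\oplus X''\eqT z/y\oplus X''$.
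\item\label{p:pi} $f$ is spaced, and for nonempty $w$ the string $H(w)$ contains more $\pi$'s than $H(w^-)$ if and only if $w\in V$.
\item\label{p:jump} If $z\in[V]$ then $(f\oplus X)'=J(z)$.
\item\label{p:lower} If $y<1$ in $L$, then $(f/y\oplus X)'\leT z/y\oplus X''$, and every function computable from $f/y\oplus X$ is majorized by an $X''$-computable function.
\item\label{p:diag} If $x\not\leq y$ in $L$, then $f/x\not\leT f/y\oplus X$.
\item\label{p:canon} If $z\in[V]$, then $\Phi(f)\oplus X''\eqT z/x\oplus X''$ for some $x\in L$.
\end{enumerate}
Indices for $H$ and $J$ can be computed from $L$, $L'$, $t$ and indices for $\Phi$ and $V$.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $U\subseteq\omega^{<\omega}$ be a nonempty computable tree. Let $\delta\mapsto L_\delta$ be a computable assignment of finite semilattices to its nodes, with $L_\delta$ a subsemilattice of $L_{\delta'}$ whenever $\delta\subseteq\delta'$. For $D\in[U]$ put $L_D=\bigcup_n L_{D\res n}$. Then there are a computable set $V$ of strings and a homeomorphism $D\mapsto f_D$ of $[U]$ onto $[V]$ such that, for every $D\in[U]$:
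\begin{enumerate}
\item $\Da(\leq f_D)\cong L_D$.
\item $f_D^{(\omega)}\eqT D\oplus 0^{(\omega)}$.
\item The function listing the lengths of the initial segments of $f_D$ in $V$ is arithmetically escaping.
\item Every arithmetic degree strictly below that of $f_D$ is arithmetically hyperimmune-free.
\end{enumerate}
\end{theorem}

We draw the consequences before giving the proofs.

\begin{corollary}\label{cor:main}
A semilattice $L$ is isomorphic to the arithmetic degrees below some $\Pi^0_2$ singleton if and only if $L$ has a hyperarithmetic presentation. Moreover, if $S$ is a $\Pi^0_2$ singleton that computes a presentation of $L$, then there is a $\Pi^0_2$ singleton $A$ with $\Da(\leq A)\cong L$ and $A^{(\omega)}\eqT S\oplus 0^{(\omega)}$.
\end{corollary}

\begin{proof}
For any $A$, the sets arithmetic in $A$ and all their finite jumps can be listed arithmetically in $A^{(\omega)}$. So $\Da(\leq A)$ has a presentation arithmetic in $A^{(\omega)}$. By Fact \ref{fact}(2), it remains only to prove the second claim.

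Let $L_n$ be the finite subsemilattice generated by the first $n$ elements of the presentation, and let $\Psi^{S^*}(n)$ be a code for $L_{n+1}$. Let $U$ consist of the strings $\delta$, with entries $\delta(i)=\langle\delta_0(i),\delta_1(i)\rangle$, such that:
\begin{itemize}
\item $\delta_0$ lies on the tree for $S^*$;
\item $\delta_1$ codes a chain of finite semilattices extending $L_0=\{0,1\}$;
\item $\delta_1(i)=\Psi^{\delta_0}(i)$ whenever $i<|\delta|$ and this computation halts within $|\delta|$ steps.
\end{itemize}
Let $L_\delta$ be the last member of the chain. Then $U$ has exactly one path $D$, and $D\eqT S$ and $L_D=L$. Take $A=f_D$.
\end{proof}

By Theorem \ref{thm:main}(4) and Fact \ref{fact}, no degree strictly between $\mathbf{0}$ and that of this $A$ contains an arithmetic singleton. The next corollary answers \cite[Question 4.8]{Gerdes}.

\begin{corollary}
There is a nonempty perfect $\Pi^0_1$ subset of $\omega^\omega$ all of whose members are arithmetically escaping and of minimal arithmetic degree.
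\end{corollary}

\begin{proof}
Take $U=2^{<\omega}$ and $L_\delta=\{0,1\}$. For $f\in[V]$ let $v_f\leT f$ list the lengths of the initial segments of $f$ in $V$. The class $\{f\oplus v_f: f\in[V]\}$ is $\Pi^0_1$ and homeomorphic to $2^\omega$.
\end{proof}

The following answers the question about pairs of singletons in \cite[Question 4.9]{Gerdes}. It is proved in Section \ref{ssec:joins}.

\begin{corollary}\label{cor:join}
Every $\Pi^0_2$ singleton $S\geq_T 0^{(\omega)}$ is Turing equivalent to the join of two $\Pi^0_2$ singletons of minimal arithmetic degree.
\end{corollary}

Two questions remain. A positive answer to the first would show that no $\omega$-REA set is minimal.

\begin{question}
Does the conclusion of Theorem \ref{thm:rea}(2) hold without the hypothesis on $h$?
\end{question}

\begin{question}
Which semilattices are isomorphic to an initial segment of the arithmetic degrees in which \emph{every} degree contains a singleton?
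\end{question}

\section{Towers of Maps}

In this section we derive Theorem \ref{thm:main} from Proposition \ref{prop:step}. Put $X_n=0^{(2n)}$.

\subsection{Constructing the Tower}

For each $\delta\in U$ of length $n$ we define an $X_n$-computable set $V_\delta$ of nonempty $L_\delta$-strings and a total $X_n$-computable functional $\Phi_\delta$ on $\XX_{L_\delta}$. If $n>0$, we let $H_\delta$ and $J_\delta$ be given by Proposition \ref{prop:step} applied to
\[ X=X_{n-1},\quad L=L_{\delta^-},\quad L'=L_\delta,\quad t=\delta(n-1),\quad \Phi=\Phi_{\delta^-},\quad V=V_\delta. \]

\emph{The functionals.} Let $\Phi_{\emp}$ be constant. Fix a computable $p$ with $i\in W_e^Z\iff p(e,i)\in Z'$ for all $Z$. If $n=\langle m,e\rangle+1$, so that $m<n$, put
\[ \Phi_\delta(g)=\{i: p(e,i)\in J_{\delta\res(m+1)}(g^*)\},\qquad g^*=H_{\delta\res(m+2)}\circ\cdots\circ H_\delta(g). \]
Here $g^*=g$ if $n=m+1$.

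\emph{The sets.} Write $X=X_n$, and take marks with respect to $X$ and $L_\delta$. Call an $L_\delta$-string $\sigma$ \emph{refuted} if it contains a $\pi$ and, with $t$ the position of its first $\pi$, one of the following holds.
\begin{itemize}
\item $\delta t\notin U$.
\item $\sigma$ is not spaced.
\item For some mark $m_i$ of $\sigma$ and some $k$, the program for $H_{\delta t}$, run with the finite oracle $X''_{m_i}\res i$, halts on all $L_{\delta t}$-strings of length $k$, and all its outputs are incompatible with $\sigma$.
\end{itemize}
The refuted strings are r.e.\ in $X'$. Say that $\sigma$ \emph{passes test $(j,s)$} if no initial segment of $\sigma$ appears in the first $j$ steps of their enumeration when the oracle $X'$ is replaced by its stage $s$ approximation.

We define $V_\delta$ by recursion on length. Let $j$ be the number of proper initial segments of $\sigma$ in $V_\delta$. Put $\sigma\in V_\delta$ just if $\sigma$ contains more than $j$ $\pi$'s and passes test $(j,s)$ for some $s$ with $j\leq s\leq|\sigma|$.

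These definitions are circular, and we resolve this with the recursion theorem. Suppose $c$ is an index for a function meant to send $\delta$ to an index for $V_\delta$. From $c$ and $\delta$ we can write down programs for $\Phi_\delta$, $H_\delta$ and $J_\delta$, and then a program for $V_\delta$. The last program simulates the others only for boundedly many steps, so it is total whatever $c$ is. Take $c$ to be a fixed point. Then every $V_\delta$ is total, and by induction on $|\delta|$ all the $\Phi_\delta$, $H_\delta$ and $J_\delta$ are as described.

\begin{lemma}\label{lem:class}
Let $\delta\in U$ and $f\in\XX_{L_\delta}$.
\begin{enumerate}
\item The number of initial segments of $f$ in $V_\delta$ is at most the number of $\pi$'s in $f$. Equality holds if $f$ is in the range of $H_{\delta t}$ for some $\delta t\in U$.
\item $[V_\delta]=\bigcup_{\delta t\in U}H_{\delta t}([V_{\delta t}])$.
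\end{enumerate}
\end{lemma}

\begin{proof}
The inequality is clear. Suppose $f=H_{\delta t}(z)$. Then $f$ is spaced, so each oracle $X''_{m_i}\res i$ is correct, and no initial segment of $f$ is refuted. For each $j$, all initial segments of $f$ therefore pass test $(j,s)$ for some fixed large $s$. This proves (1). Together with Proposition \ref{prop:step}(\ref{p:pi}), it gives the inclusion $\supseteq$ in (2).

Conversely, let $f\in[V_\delta]$. If some initial segment of $f$ were refuted, then for large $j$ all long initial segments of $f$ would fail test $(j,s)$ for every $s\geq j$. This would contradict $f\in[V_\delta]$. So $f$ is spaced and $\delta t\in U$, where $t$ is the position of its first $\pi$. As $f$ has infinitely many $\pi$'s, it has infinitely many marks, and the oracles $X''_{m_i}\res i$ exhaust $X''$. So for every $k$, $f$ extends $H_{\delta t}(w)$ for some $w$ of length $k$. By compactness $f=H_{\delta t}(z)$ for some $z$, and $z\in[V_{\delta t}]$ by Proposition \ref{prop:step}(\ref{p:pi}).
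\end{proof}

\subsection{Verifying the Main Theorem}

Let $V=V_{\emp}$. Fix $D\in[U]$, and write $L_n$, $V_n$, $\Phi_n$, $H_n$, $J_n$ for the objects attached to $D\res n$. The strings $H_{n+1}\circ\cdots\circ H_k(\emp)$ increase with $k$ to a limit $f_n\in\XX_{L_n}$, and $f_n=H_{n+1}(f_{n+1})$. Put $f_D=f_0$.

\begin{lemma}
For every $n$ we have $f_n\in[V_n]$. The map $D\mapsto f_D$ is a homeomorphism of $[U]$ onto $[V]$, and it and its inverse are computable from $0^{(\omega)}$.
\end{lemma}

\begin{proof}
Let $N_n\leq\infty$ be the number of initial segments of $f_n$ in $V_n$. By Lemma \ref{lem:class}(1), $N_n$ is the number of $\pi$'s in $f_n$. By Proposition \ref{prop:step}(\ref{p:embed}) and (\ref{p:pi}), this is at least $1+N_{n+1}$. So every $N_n$ is infinite.

If $g\in[V]$, repeated use of Lemma \ref{lem:class}(2) gives a path $D\in[U]$ such that $g$ extends $H_1\circ\cdots\circ H_k(\emp)$ for all $k$. Thus $g=f_D$.

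Clearly $D\oplus 0^{(\omega)}$ computes the $f_n$ uniformly. Conversely, $D(n)$ is the position of the first $\pi$ in $f_n$, and $f_{n+1}$ can be recovered from $f_n$, $D\res(n+1)$ and $X_{n+1}$.
\end{proof}

By Proposition \ref{prop:step}(\ref{p:embed}), (\ref{p:jump}) and (\ref{p:lower}), for all $y\in L_n$ and all $k$,
\begin{equation}\label{eq:jumps}
\begin{split}
f_n/y\oplus X_{n+k}&\eqT f_{n+k}/y\oplus X_{n+k},\\
(f_n/y\oplus X_n)^{(k)}&\leT f_{n+k}/y\oplus X_{n+k}.
\end{split}
\end{equation}
For $y=1$ these reductions are uniform in $D$. So $f_D^{(\omega)}\leT D\oplus 0^{(\omega)}$, and with the preceding lemma this proves part (2) of the theorem.

For $x\in L_D$, let $\mathbf{a}_x$ be the arithmetic degree of $f_n/x$, for any $n$ with $x\in L_n$. By \eqref{eq:jumps} this does not depend on $n$. The map $x\mapsto\mathbf{a}_x$ preserves joins, and $\mathbf{a}_1$ is the degree of $f_D$.

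Suppose $\mathbf{a}_x\leq\mathbf{a}_y$. By \eqref{eq:jumps}, $f_n/x\leT f_n/y\oplus X_n$ for some $n$ with $x,y\in L_n$. So $x\leq y$ by Proposition \ref{prop:step}(\ref{p:diag}).

Now let $Y\leq_a f_D$. By \eqref{eq:jumps}, $Y=W_e^{f_m\oplus X_m}$ for some $m$ and $e$. Since $J_{m+1}(f_{m+1})=(f_m\oplus X_m)'$, we have $Y=\Phi_n(f_n)$ for $n=\langle m,e\rangle+1$. By Proposition \ref{prop:step}(\ref{p:canon}), $Y$ has degree $\mathbf{a}_x$ for some $x\in L_n$. This proves part (1).

If $y<1$, a function of degree at most $\mathbf{a}_y$ is computable from some $f_n/y\oplus X_n$. It is then majorized by an $X_{n+1}$-computable function, by Proposition \ref{prop:step}(\ref{p:lower}). This proves part (4).

For part (3), let $c_n$ list the positions of the $\pi$'s in $f_n$, and let $v_n$ list the lengths of the initial segments of $f_n$ in $V_n$. Then $c_n(j)<v_n(j)$. Let $\ell(r)$ be the length of $H_{n+1}(w)$ for $|w|=r$, and consider consecutive values $r=v_{n+1}(j)$ and $r'=v_{n+1}(j+1)$. The string $H_{n+1}(f_{n+1}\res(r'-1))$ has length at least $r'$ and contains at most $\ell(r)$ $\pi$'s. Hence
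\[ v_{n+1}(j+1)\leq c_n(\ell(r))\leq v_n\bigl(\ell(v_{n+1}(j))\bigr). \]
Suppose $v_0$ is majorized by a $0^{(k)}$-computable function. By induction, each $v_n$ is then majorized by a function computable from $0^{(k)}\oplus X_n$. So $c_k$ has an $X_k$-computable bound. The marks of $f_k$ satisfy $m_{i+1}\leq c_k(\beta(m_i))$, so they have an $X_k'$-computable bound. As $f_k$ is spaced, so does the function $\mu$ for $X_k$. This gives $X_k''\leT X_k'$, a contradiction. Theorem \ref{thm:main} follows. \qed

\subsection{Joins}\label{ssec:joins}

\begin{proof}[Proof of Corollary \ref{cor:join}]
Take $L_\delta=\{0,1\}$ for all $\delta$. Given a computable tree $U$ and $\delta\in U$, let $g_\delta=H_{\delta\res1}\circ\cdots\circ H_\delta(o^\omega)$. By Lemma \ref{lem:class}(1) and Proposition \ref{prop:step}(\ref{p:pi}), $g_\delta$ has finitely many $\pi$'s. Let $N(\delta)$ be their number plus $|\delta|$. Then $N$ is computable from $0^{(\omega)}$, uniformly in an index for $U$.

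Let $c_D$ list the positions of the $\pi$'s in $f_D$. The first $D(n)$ letters of $f_D$ agree with $g_{D\res n}$, so
\begin{equation}\label{eq:gap}
c_D(i)\geq D(n)\quad\text{whenever } i\geq N(D\res n).
\end{equation}

Put $M(i)=\max_{j\leq i}S^*(j)$ and define alternately
\begin{align*}
D^0(n)&=\bigl\langle S^*(n),0,M(N(D^1\res n))\bigr\rangle,\\
D^1(n)&=\bigl\langle S^*(n),1,M(N(D^0\res(n+1)))\bigr\rangle,
\end{align*}
where the code of a triple is at least each of its entries. This is a computation from $S^*$ and an index for $U$.

As in the proof of Corollary \ref{cor:main}, form the tree of strings whose first coordinates lie on the tree for $S^*$, whose second coordinates are constantly $0$ or constantly $1$, and whose third coordinates are not yet seen to disagree with this computation. That tree is computable whatever index we started with. By the recursion theorem we may take it to be $U$. By induction each $D^k\res n$ is then defined and lies in $U$, and $[U]=\{D^0,D^1\}$.

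So $[V]$ has two members, $f_{D^0}$ and $f_{D^1}$. Both are $\Pi^0_2$ singletons of minimal arithmetic degree, and both are computable from $S$. The sequence
\[ N(D^0\res0),\ N(D^1\res0),\ N(D^0\res1),\ N(D^1\res1),\ \dots \]
starts at $0$ and is unbounded. So for each $i$, some term is at most $i$ while the next term exceeds $i$. By \eqref{eq:gap}, $\max(c_{D^0}(i),c_{D^1}(i))\geq M(i)$. Thus $f_{D^0}\oplus f_{D^1}$ computes $S^*$, by Fact \ref{fact}(1).
\end{proof}

\section{Splitting and Double Jump Inversion}

We now prove Proposition \ref{prop:step}. We view $\Phi$ as an $X$-computable monotone map from $L$-strings to binary strings.

\subsection{Machinery}

Interpolation enlarges the alphabet, so we keep track of how much room is left. A finite or infinite $\tau\supseteq\sigma$ is a \emph{$d$-extension} of $\sigma$ if $\tau(i)\in\Theta_{i-d}$ at every position $i\geq|\sigma|$. It is \emph{quiet} if none of these new letters is $\pi$.

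Let $F$ be a finite $L$-table. A \emph{$d$-block at $\ell$} is a homomorphism $g$ from $F$ to $\prod_{\ell\leq i<\ell'}\Theta_{i-d}$, for some $\ell'\geq\ell$. It \emph{belongs to} $a\in F$ if $\pi$ occurs in no $g(w)$ with $w\neq a$.

\begin{lemma}\label{lem:carry}
Let $|F|\geq2$ and $\ell\geq|F|+d+1$.
\begin{enumerate}
\item Some one letter $d$-block at $\ell$ is an embedding and omits $\pi$.
\item If $a\in F$ and $\sigma\xi$ is a $d$-extension of a string $\sigma$ of length $\ell$, then some $d$-block $g$ at $\ell$ belongs to $a$ and has $g(a)=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $h_1$ from Lemma \ref{lem:tables}(2) with $u=v=o$. For (2), work one position at a time. Where $\xi$ has a letter other than $\pi$, use the constant map. Where it has $\pi$, use $h_1$ with $u=v=\pi$.
\end{proof}

\begin{definition}
An element $y\in L$ is \emph{flat at $(\sigma,d)$} if no two $d$-extensions $\tau\equiv_y\tau'$ of $\sigma$ satisfy $\Phi(\tau)\mid\Phi(\tau')$.
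\end{definition}

Flatness persists when $y$ or $d$ is increased, and when $\sigma$ is replaced by a $d$-extension.

\begin{lemma}\label{lem:meet}
If $y$ and $y'$ are flat at $(\sigma,d)$ and $|\sigma|\geq d+4$, then $y\wedge y'$ is flat at $(\sigma,d+1)$.
\end{lemma}

\begin{proof}
We may assume $y,y'<1$. Let $F=\{a,b,c\}$ be the table with $[a,c]=y$, $[c,b]=y'$ and $[a,b]=y\wedge y'$. Let $\sigma\rho\equiv_{y\wedge y'}\sigma\rho'$ be $(d+1)$-extensions of $\sigma$. Applying Lemma \ref{lem:tables}(2) at each position gives $d$-blocks $g_1,\dots,g_4$ with
\[ g_1(a)=\rho,\quad g_1(b)=g_2(b),\quad g_2(a)=g_3(a),\quad g_3(b)=g_4(b),\quad g_4(a)=\rho'. \]
By flatness, for each $j$ the set $\Phi(\sigma g_j(w)o^\omega)$ is the same for $w=a,c,b$. Hence $\Phi(\sigma\rho o^\omega)=\Phi(\sigma\rho' o^\omega)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $a\neq b$ be in $F$, and let $\sigma,\sigma'$ be strings of length $\ell\geq|F|+d+1$. If $[a,b]$ is not flat at $(\sigma,d+1)$, then some $d$-block $g$ at $\ell$ belongs to $a$ and satisfies $\Phi(\sigma g(a))\mid\Phi(\sigma' g(b))$.
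\end{lemma}

\begin{proof}
Take $(d+1)$-extensions $\sigma\rho\equiv_{[a,b]}\sigma\rho'$ with $\Phi(\sigma\rho)\mid\Phi(\sigma\rho')$. Lemma \ref{lem:tables}(2) gives $d$-blocks $g_1,\dots,g_4$ belonging to $a$ and satisfying the equations in the previous proof. If $\Phi(\sigma g_j(a)o^\omega)=\Phi(\sigma' g_j(b)o^\omega)$ for all four $j$, those equations would give $\Phi(\sigma\rho o^\omega)=\Phi(\sigma\rho' o^\omega)$. So equality fails for some $j$. Let $g$ be $g_j$ followed by sufficiently many $o$'s.
\end{proof}

Deciding the jump of $f$ may require new $\pi$'s, which we may add only when $V$ permits. We therefore decide it in advance, and make the decision come true at the next opportunity.

\begin{definition}
A string $\rho$ \emph{realizes} a finite set $E$ if $\{e\}^{\rho\oplus X}(e)$ converges for all $e\in E$. The set $E$ is \emph{assured at $(\sigma,d)$} if, for every finite quiet $d$-extension $\tau$ of $\sigma$ and every $d'\geq d$, some $d'$-extension of $\tau$ realizes $E$.
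\end{definition}

This is a $\Pi^0_2(X)$ property. It persists when $d$ is increased and when $\sigma$ is replaced by a quiet $d$-extension.

\subsection{Construction}

We define $H(w)$ and a finite set $E(w)$ by recursion on $|w|$. We also keep a number $d$, which never decreases. Begin with $H(\emp)=o^t\pi$, $E(\emp)=\emptyset$ and $d=0$.

At stage $n+1$, let $F$ be the set of $L'$-strings of length $n+1$, regarded as an $L$-table. For $w\in F$ start with $s(w)=H(w^-)$ and $E(w)=E(w^-)$. The strings $s(w)$ have a common length. The only way we change them is to \emph{append} a $d$-block $g$, for the current $d$, replacing every $s(w)$ by $s(w)g(w)$. To append a string not containing $\pi$ is to append the corresponding constant block, and to \emph{pad} is to append $o$'s. We maintain the following condition.
\begin{equation}\label{eq:assured}
\text{For every } w\in F, \text{ the set } E(w) \text{ is assured at } (s(w),d).
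\end{equation}

\smallskip\noindent\emph{Step 1 (coding).} Increase $d$ by one, pad to length at least $|F|+d+1$, and append an embedding as in Lemma \ref{lem:carry}(1).

\smallskip\noindent\emph{Step 2 (jumps of the projections).} For each $w\in F$ and $y<1$ in turn, ask whether $\{n\}^{\tau/y\oplus X}(n)$ converges for some $d$-extension $\tau$ of $s(w)$. If so, we may take $\tau$ to be quiet, by replacing each new $\pi$ with $\pi_y$. Append the new part of $\tau$.

\smallskip\noindent\emph{Step 3 (diagonalization).} For each $w\in F$ and each pair $x\not\leq y$ in turn, let $m=|s(w)|$. Ask whether $\{n\}^{\tau/y\oplus X}(m)$ converges for some $d$-extension $\tau$ of $s(w)\pi_y$. If not, append $\pi_y$. If so, take $\tau$ quiet. Should the output equal $(\tau/x)(m)$, change $\tau(m)$ to $\pi'_y$; this alters $(\tau/x)(m)$ but not $\tau/y$. Append the part of $\tau$ beyond $s(w)$.

\smallskip\noindent\emph{Step 4 (deciding the jump).} For each $w\in F$ in turn, ask whether $E(w)\cup\{n\}$ is assured at $(s(w),d)$. If so, put $n$ into $E(w)$. If not, find $\tau$ and $d'$ witnessing the failure, append the new part of $\tau$, and set $d=d'$. In this second case no $d$-extension of $s(w)$ now realizes $E(w)\cup\{n\}$.

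\smallskip\noindent\emph{Step 5 (adding $\pi$'s).} For each $a\in F\cap V$ in turn, do the following.
\begin{enumerate}
\item[(a)] Pad. Using \eqref{eq:assured}, find a $d$-extension $s(a)\xi$ that realizes $E(a)$. Append a block $g$ that belongs to $a$ and has $g(a)=\xi\pi$, as in Lemma \ref{lem:carry}(2).
\item[(b)] For each $b\in F\setminus\{a\}$ in turn, pad and then ask whether $[a,b]$ is flat at $(s(a),d+1)$. If it is not, append a block given by Lemma \ref{lem:split} for $\sigma=s(a)$ and $\sigma'=s(b)$. In either case, then increase $d$ by one.
\end{enumerate}

It remains to say how much to pad in Step 5. Each block there is found by an $X$-computable search. So the length of the strings after it is appended has the form $\{e\}^X(s(a),s(b))$, evaluated at the padded strings (take $b=a$ in (a)). The index $e$ depends only on $L$, $\Phi$, $F$, $a$, $b$, $d$ and $E(a)$, so it is known before we pad. If the current length is $\ell_0$, we pad to a length
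\[ \ell\geq\max\{e,\ |F|+d+1,\ \beta(\ell_0),\ \mu(\ell_0)\}. \]
The block then ends before $\beta(\ell)$.

End the stage by setting $H(w)=s(w)$. Finally, put $J(z)=\bigcup_n E(z\res n)$.

\subsection{Verification}

Condition \eqref{eq:assured} is maintained. Indeed, every extension of $s(w)$ is quiet, except those in Step 5 with $a=w$, and the first of these realizes $E(w)$. All questions asked are decidable from $X''$, so $H$ is $X''$-computable with the stated uniformity. The functional $J$ is total, as $n\in J(z)$ just if $n\in E(z\res(n+1))$.

Fix $z$ and let $f=H(z)$. Since $d$ never decreases, at each moment of stage $n+1$ the sequence $f$ is a $d$-extension of $s(z\res(n+1))$ for the current $d$. Also $d$ tends to infinity.

\begin{lemma}
Parts (\ref{p:embed}) and (\ref{p:pi}) of Proposition \ref{prop:step} hold.
\end{lemma}

\begin{proof}
Blocks are homomorphisms, so $s$ is always a homomorphism, and Step 1 makes it an embedding. Thus, with $X''$ as an oracle, $(z\res n)/y$ and $H(z\res n)/y$ determine each other. This gives (\ref{p:embed}).

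At the stage where $H(w)$ is defined, $s(w)$ gains a $\pi$ just if $w\in V$. The string $o^t\pi$ is spaced because $\mu(0)=0$. Suppose a block in Step 5 adds $\pi$'s to $s(a)$, the first of them at position $m\geq\ell$. There were at most $\ell_0$ marks before, all below $\ell_0$. As $m\geq\beta(\ell_0)$, the position $m$ is the next mark. Its index is at most $\ell_0$, and $m\geq\mu(\ell_0)$. The other new $\pi$'s lie below $\beta(\ell)\leq\beta(m)$ and so are not marks. Thus $s(a)$ remains spaced.
\end{proof}

\begin{lemma}
Parts (\ref{p:jump}), (\ref{p:lower}) and (\ref{p:diag}) of Proposition \ref{prop:step} hold.
\end{lemma}

\begin{proof}
Let $z\in[V]$. If $n\in J(z)$, then $n\in E(a)$ for some initial segment $a\in V$ of $z$, and Step 5(a) makes $\{n\}^{f\oplus X}(n)$ converge. So $J(z)\subseteq(f\oplus X)'$. If $n\notin J(z)$, then Step 4 took its second case for $w=z\res(n+1)$. So no initial segment of $f$ realizes $E(w)\cup\{n\}$. Some initial segment realizes $E(w)$, and therefore $n\notin(f\oplus X)'$. This proves (\ref{p:jump}).

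Let $y<1$, and let $w$ be any string with $w\equiv_y z\res(n+1)$. Then $s(w)\equiv_y s(z\res(n+1))$ throughout stage $n+1$. So $n\in(f/y\oplus X)'$ just if the question in Step 2 for $w$ and $y$ had a positive answer, and in that case $\{n\}^{H(w)/y\oplus X}(n)$ converges to the same value. Hence $z/y\oplus X''$ computes $(f/y\oplus X)'$.

Moreover, $X''$ can bound $\{n\}^{f/y\oplus X}(n)$, when it converges, by examining the finitely many strings $w$ of length $n+1$. Every function computable from $f/y\oplus X$ has the form $i\mapsto\{e(i)\}^{f/y\oplus X}(e(i))$ with $e$ computable. This proves (\ref{p:lower}).

Finally, Step 3 for $w=z\res(n+1)$ ensures that $\{n\}^{f/y\oplus X}(m)$ either diverges or differs from $(f/x)(m)$. This proves (\ref{p:diag}).
\end{proof}

\begin{lemma}
Part (\ref{p:canon}) of Proposition \ref{prop:step} holds.
\end{lemma}

\begin{proof}
Let $z\in[V]$. Say that $y$ is \emph{flat along $f$} if it is flat at some $(f\res\ell,d)$ such that $f$ is a $d$-extension of $f\res\ell$. For each $d$, the sequence $f$ is a $d$-extension of all its sufficiently long initial segments. So by Lemma \ref{lem:meet} the elements flat along $f$ are closed under meets. They include $1$. Let $x$ be the least of them, with witnesses $\ell$ and $d$.

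Let $f^*$ agree with $f$ below $\ell$ and with $f/x$ from $\ell$ on. Then $f^*$ is a $d$-extension of $f\res\ell$ and $f^*\equiv_x f$, so $\Phi(f^*)=\Phi(f)$. Hence $\Phi(f)\leT f/x\oplus X\leT z/x\oplus X''$.

For the converse, call an $L'$-string $a$ \emph{separated} if $\Phi(H(a))\mid\Phi(H(b))$ for every $b$ of the same length with $b\not\equiv_x a$. This property is decidable from $X''$. If $a$ is separated and $\Phi(H(a))\subseteq\Phi(f)$, then $a\equiv_x z\res|a|$.

We claim that every initial segment $a\in V$ of $z$ is separated. Let $b\not\equiv_x a$, so that $[a,b]\not\geq x$, and consider Step 5(b) for $a$ and $b$. Suppose $[a,b]$ was flat at $(s(a),d+1)$. Then no block was appended before $d$ was increased, so $f$ is a $(d+1)$-extension of $s(a)$. This makes $[a,b]$ flat along $f$, contrary to the choice of $x$. So a block from Lemma \ref{lem:split} was appended, and $\Phi(H(a))\mid\Phi(H(b))$.

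Thus $\Phi(f)\oplus X''$ computes $z/x$ by searching for arbitrarily long separated strings $a$ with $\Phi(H(a))\subseteq\Phi(f)$.
\end{proof}

This completes the proof of Proposition \ref{prop:step}.

\appendix
\section{Table Technicalities}\label{app:tables}

We prove Lemma \ref{lem:tables}. The four copies of $F$ are a form of the homogeneity interpolants in \cite[Appendix B]{Lerman}. We give the argument because we need to control where $\pi$ occurs.

\begin{lemma}\label{lem:amalgam}
Let $P$ and $Q$ be $L$-tables whose intersection is a nonempty common subtable $K$. Suppose that for all $p\in P$ and $q\in Q$ the set $\{[p,c]\wedge[c,q]: c\in K\}$ has a largest element. Taking this element as $[p,q]$ makes $P\cup Q$ a table extending both.
\end{lemma}

\begin{proof}
The definition agrees with the given values when $p$ or $q$ is in $K$, and it gives $[p,q]<1$ when $p\neq q$. Let $p,p'\in P$ and $q\in Q$, and let $c,c'\in K$ attain the maxima for $[p,q]$ and $[p',q]$. Then
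\[ [p,q]\wedge[q,p']\leq[p,c]\wedge[c,c']\wedge[c',p']\leq[p,p'] \]
and
\[ [p',p]\wedge[p,q]\leq[p',c]\wedge[c,q]\leq[p',q]. \]
The remaining cases are symmetric.
\end{proof}

The hypothesis is automatic when $K$ is a single point. We obtain $\Theta_0$ by gluing together, at a common point $\pi$, two-element tables $\{\pi,\pi_y\}$ and $\{\pi,\pi'_y\}$ with $[\pi,\pi_y]=[\pi,\pi'_y]=y$, for each $y<1$. Then $[\pi_y,\pi'_y]=y$, as required.

Up to isomorphism there are finitely many tuples $(F,a,b,u,v)$ to consider in passing from $\Theta_i$ to $\Theta_{i+1}$. So it suffices to extend a finite table $\Theta$ to handle one of them. Let $y=[a,b]$, and take disjoint copies $F_1,\dots,F_4$ of $F$, with distinguished points $a_j,b_j$.

Form $P$ by gluing $F_1$ and $F_4$ to $\Theta$, with $a_1=u$ and $a_4=v$. Form $Q$ by gluing $F_2$ to $F_3$, with $a_2=a_3$. Since $[u,v]\geq y$, we have $[b_1,b_4]=y$ in $P$, and also $[b_2,b_3]=y$ in $Q$. We may therefore identify $b_1$ with $b_2$ and $b_4$ with $b_3$.

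To check the hypothesis of Lemma \ref{lem:amalgam}, note that $[c,c']\geq y$ implies $y\wedge[r,c]=y\wedge[r,c']$ for every $r$. For $p\in P$ and $q\in F_2$ this gives
\[ [p,b_4]\wedge[b_3,q]=[p,b_4]\wedge y\wedge[a_2,q]=y\wedge[p,b_1]\wedge[b_2,q]\leq[p,b_1]\wedge[b_2,q]. \]
The case $q\in F_3$ is symmetric. So $P\cup Q$ is a table extending $\Theta$.

Let $h_j$ be the isomorphism of $F$ with $F_j$. The only values of these maps lying in $\Theta$ are $h_1(a)$ and $h_4(a)$. In particular, $h_j(p)\neq\pi$ for $p\neq a$. \qed

\end{document}
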